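\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,braket,cite}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Self-force from amplitudes on gravitational plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We take the computation of the impulse from amplitudes on gravitational plane waves beyond the probe limit. For any vacuum sandwich wave and any timelike geodesic, we obtain the leading electromagnetic and gravitational self-forces, at all times and to all orders in the background, as single integrals built from solutions of the geodesic deviation equation. The electromagnetic force, which vanishes locally by Huygens' principle, appears after the first focal plane of the wave and always leaves a net impulse. For weak waves without first-order velocity memory, this impulse is twice the value predicted by the flat-space cross-section. The gravitational force is expressed gauge invariantly as a Doppler shift, and is infrared finite up to the same focal plane. For impulsive waves we find elementary expressions, and show that a charge is displaced by its classical radius whatever the strength of the wave. We then confirm the general formulae using the DeWitt-Brehme and MiSaTaQuWa equations.
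\end{abstract}

\section{Introduction}

The Kosower-Maybee-O'Connell (KMOC) formalism~\cite{KMOC} expresses classical observables as limits of quantum expectation values. Adamo, Cristofoli and Ilderton extended it to curved backgrounds~\cite{ACI}, where $2$-point amplitudes give the impulse of a probe and, on plane waves, the velocity memory effect. The $3$-point amplitudes on gravitational plane waves~\cite{ACMN,AI} have since been used to compute waveforms to all orders in the background~\cite{ACIK}, including the effects of memory~\cite{CK}. More recently, response functions and waveforms have been obtained on shock waves within the self-force expansion~\cite{BEHJP,Rosi}. On electromagnetic plane waves one can also compute the effect of the radiation on the particle itself~\cite{IT1,IT2}.

What is the corresponding correction to the motion in a gravitational plane wave? For a charge, the literature suggests that there is none. Maxwell fields on these space-times obey Huygens' principle~\cite{Kunzle,Harte}, so the tail term in the DeWitt-Brehme-Hobbs equation~\cite{DB,Hobbs} vanishes, a fact recently used to solve that equation exactly~\cite{AD}. The remaining terms vanish on a vacuum geodesic. However, the photon emission amplitude is not zero, and each photon carries away a positive amount of a conserved lightfront momentum, which the charge has to supply. For a massive particle coupled to gravity, the Lorenz-gauge Green function is known in normal neighbourhoods~\cite{Harte}, but to our knowledge the self-force has not been obtained.

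Here we compute both forces, exactly in the background. The main results are \eqref{EMforce} and \eqref{GRforce}. The puzzle above is resolved by focusing. The proofs of Huygens' principle apply in the absence of conjugate points, whereas every vacuum sandwich wave has a focal plane~\cite{Penrose}. We find that the electromagnetic self-force is zero up to this plane and is never identically zero beyond it. The gravitational self-force acts from the start. We are not aware of another curved vacuum space-time in which it is known in closed form on every timelike geodesic.

Our calculation combines several existing ideas. Working with expectation values at finite lightfront time follows Ilderton and Torgrimsson~\cite{IT2}. Scalar propagation through conjugate points was worked out by Hollowood and Shore~\cite{HS} and by Harte and Drivas~\cite{HD}, who showed that the Green function then acquires support off the light cone. The two-time oscillator kernels which appear are analogous to those of medium-induced radiation~\cite{Zakharov}.

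\medskip

The plan of the paper is the following. In section~\ref{sec:KMOC} we reduce the correction to the impulse to a single expectation value. In section~\ref{sec:sandwich} we evaluate this on an arbitrary sandwich wave, exhibit a double copy between the two forces, and show that the weak-field limit differs by a factor of two from flat-space perturbation theory. Section~\ref{sec:impulsive} treats impulsive waves, for which the integrals can be performed and a displacement memory emerges. Appendix~\ref{app} contains an independent classical derivation of both forces, and identifies the gravitational observable.

\section{KMOC with back-reaction on plane waves}\label{sec:KMOC}

Consider a particle of mass $m$ crossing the space-time
\begin{equation}\label{metric}
 \ud s^2=2\,\ud u\,\ud v-H_{ab}(u)\,x^ax^b\,\ud u^2-\ud x^a\ud x^a\,,\qquad a,b=1,2\,,
\end{equation}
where $u=x^-$ and $v=x^+$ in the notation of~\cite{ACI}. The profile $H\not\equiv0$ is smooth, symmetric, trace-free and supported in $[u_i,u_f]$. We treat two problems in parallel: a charge $e$ coupled to a test Maxwell field, at order $e^2$ in Heaviside-Lorentz units, and a neutral particle coupled to gravitons, at order $Gm^2$. No expansion is made in $H$. Dots denote derivatives with respect to $u$.

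On a geodesic, $p_+=m\,\ud u/\ud\tau$ is constant and the transverse position obeys $\ddot X=HX$. For any solution $X(u)$, the map
\begin{equation}\label{heis}
 x\to x+X(u)\,,\qquad v\to v+\dot X\cdot x+\tfrac12\dot X\cdot X
\end{equation}
is an isometry preserving $u$ and $n:=\partial_v$. We use it to move the geodesic to $x=0$, and then rescale $u$ and $v$ to set $p_+=m$. The worldline becomes
\begin{equation}\label{line}
 u=\tau\,,\qquad v=\tau/2\,,\qquad x^a=0\,.
\end{equation}
We work in this frame throughout. For general $p_+$, the forces below are multiplied by $p_+^2/m^2$, and the cutoff $\mu$ introduced later is replaced by $\mu\, m^2/p_+^2$.

The reflection $x\to-x$ is an isometry fixing \eqref{line}, so the self-force has no transverse component. Undoing \eqref{heis}, we see that the path $X(u)$ is not corrected. The outgoing momentum has components $p^u=p_++\delta p_+$ and $p^a=p^u\dot X^a$, with $p^v$ fixed by the mass shell. To first order in $\delta p_+$ the impulse is therefore
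\begin{equation}\label{impulse}
 \Delta p^\mu=(p'^\mu-p^\mu)+\frac{\delta p_+(\infty)}{p_+}\left(p'^\mu-\frac{m^2}{p_+}\,n^\mu\right),
\end{equation}
where $p'-p$ is the probe impulse of~\cite{ACI}. All of the back-reaction is contained in one function, $\delta p_+(u)$.

To compute it, let $\ket\Psi$ be the usual KMOC wavepacket, peaked on \eqref{line}, and let $\cS(u)$ evolve it on the background up to lightfront time $u$. The generator of translations in $v$ is conserved, and is the sum of the particle's lightfront momentum and that of the massless quanta, $\mathbb K_+$, with no interaction term. Hence
\begin{equation}\label{balance}
 \frac{\ud p_+}{\ud u}=-\frac{\ud}{\ud u}\bra\Psi\cS^\dagger(u)\,\mathbb K_+\,\cS(u)\ket\Psi\,.
\end{equation}
The constant contribution of the incoming Coulomb field is part of the renormalised $p_+$. Since $\mathbb K_+$ annihilates the vacuum, the right-hand side is fixed at leading order by the $3$-point amplitude, with its integral over lightfront time stopped at $u$.

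Plane waves are not globally hyperbolic~\cite{Penrose}, so we must say how fields are evolved past a focal plane. We use the evolution which defines the $S$-matrix~\cite{Gibbons,GV91,ACMN}. A scalar mode $\e^{-\im kv}\psi(u,x)$ with $k>0$ solves the wave equation if
\begin{equation}\label{schr}
 \im\,\partial_u\psi=-\frac{1}{2k}\,\partial_\perp^2\psi-\frac k2\,H_{ab}x^ax^b\,\psi\,.
\end{equation}
This has a unique unitary evolution operator $\cU_k(u)$ on $L^2(\mathbb R^2)$, defined for all $u$, with $\cU_k(u_i)=1$. No modes with $k=0$ are added.

\section{Sandwich wave backgrounds}\label{sec:sandwich}

\subsection{Final states and double copy}

In lightfront gauge, $A_v=0=h_{v\mu}$, the physical fields are $A_a$ and the trace-free $h_{ab}$. Each of their components obeys the scalar wave equation~\cite{ACMN}, and the constraints give
\begin{equation}
 A_u=\partial_v^{-1}\partial_aA_a\,,\qquad h_{uu}=\partial_v^{-2}\partial_a\partial_bh_{ab}\,.
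\end{equation}
The canonically normalised graviton is $h_{ab}/\sqrt{32\pi G}$. In the classical limit the emitted quantum has momentum $\hbar k$ with $k$ fixed, and the $3$-point amplitude reduces to its wavefunction integrated along the geodesic~\cite{ACIK}. On \eqref{line} the couplings are $-eA_u$ and $-\frac m2h_{uu}$. Up to an overall phase, the one-quantum part of the final state thus has the wavefunction
\begin{equation}\label{alpha}
 \alpha_k(u)=\int_{-\infty}^u\!\ud u'\,\e^{\im ku'/2}\,\cU_k^\dagger(u')\,J_k\,,\qquad
 \langle\mathbb K_+\rangle=\int_0^\infty\frac{\ud k}{4\pi}\,\|\alpha_k(u)\|^2\,,
\end{equation}
where the norm includes the sum over polarisations, and
\begin{equation}
 J_k=\frac ek\,\partial_a\delta^2(x)\qquad\text{or}\qquad
 J_k=\frac{\sqrt{8\pi G}\,m}{k^2}\left(\partial_a\partial_b-\tfrac12\delta_{ab}\partial_\perp^2\right)\delta^2(x)
\end{equation}
for photons and gravitons respectively. Setting $s=u-u'$, equation \eqref{balance} becomes
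\begin{equation}\label{master}
 \frac{\ud p_+}{\ud u}=-\int_0^\infty\frac{\ud k}{2\pi}\,\Re\int_0^\infty\!\ud s\;\e^{-\im ks/2}\,
 \bra{J_k}\cU_k(u)\,\cU_k^\dagger(u')\ket{J_k}\,.
\end{equation}

The Hamiltonian in \eqref{schr} is quadratic, so the propagator is determined by geodesic deviation. Define $2\times2$ matrices $A,B,C,D$, depending on $(u,u')$, by
\begin{equation}
 \begin{pmatrix}X(u)\\ \dot X(u)\end{pmatrix}=\begin{pmatrix}A&B\\ C&D\end{pmatrix}\begin{pmatrix}X(u')\\ \dot X(u')\end{pmatrix}
 \qquad\text{for all solutions of }\ddot X=HX\,,
\end{equation}
and set
\begin{equation}\label{defs}
 \Omega=(\det B)^{-1/2}\,,\qquad N=B^{-1}\,,\qquad \Sigma=DB^{-1}\,,\qquad \Sigma'=B^{-1}A\,.
\end{equation}
The matrices $\Sigma$ and $\Sigma'$ are symmetric. The kernel of $\cU_k(u)\,\cU_k^\dagger(u')$ is then
\begin{equation}\label{kernel}
 \frac{k}{2\pi\im}\,\Omega\,\e^{\im k\chi}\,,\qquad
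 \chi=\tfrac12\,x\cdot\Sigma x-x'\cdot Nx+\tfrac12\,x'\cdot\Sigma'x'\,.
\end{equation}

These expressions are singular at conjugate points, where $\det B=0$, and their meaning there is fixed by the operator $\cU_k$. We insert $\exp(\varepsilon\,\partial_\perp^2/2k)$ on both sides of the propagator. This is free evolution for a time $-\im\varepsilon$, and so replaces
\begin{equation}\label{eps}
 B\to B-\im\varepsilon(A+D)-\varepsilon^2C\,,\qquad A\to A-\im\varepsilon C\,,\qquad D\to D-\im\varepsilon C\,.
\end{equation}
The kernel becomes an overlap of normalisable Gaussians and is non-singular. The branch of $\Omega$ is fixed by continuity from $\Omega\simeq1/(s-2\im\varepsilon)$ at small $s$. All kernels below are limits $\varepsilon\to0^+$ in the sense of distributions.\footnote{The limit exists after smearing in $u'$ or $u$. Acting on a state whose only singularity is at $x=0$, equation \eqref{schr} trades two transverse derivatives for one derivative of the test function, up to less singular terms. After finitely many such steps the smeared state is normalisable.} Between conjugate points one has
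\begin{equation}\label{maslov}
 \Omega=(-\im)^\nu\,|\det B|^{-1/2}\,,
\end{equation}
where $\nu$ counts the points conjugate to $u$ in $(u',u)$, with multiplicity. This agrees with~\cite{HS,HD}. When $u'$ and $u$ lie on opposite sides of the wave, \eqref{eps} is simply $u\to u-\im0$, $u'\to u'+\im0$.

The matrix element in \eqref{master} is found by differentiating \eqref{kernel} at $x=x'=0$, where
\begin{equation}
 \partial_a\partial'_c\,\e^{\im k\chi}=-\im k\,N_{ca}\,,\qquad
 \partial_a\partial_b\partial'_c\partial'_d\,\e^{\im k\chi}=-k^2\left(\Sigma_{ab}\Sigma'_{cd}+N_{ca}N_{db}+N_{da}N_{cb}\right).
\end{equation}
Contracting indices gives $-e^2\cK_1/2\pi$ for photons and $4\im Gm^2\cK_2/k$ for gravitons, with
\begin{equation}\label{K12}
\begin{aligned}
 \cK_1&=\Omega\,\tr N\,,\\
 \cK_2&=\Omega\left[(\tr N)^2-(N_{12}-N_{21})^2+\tr\Sigma\Sigma'-\tfrac12\tr\Sigma\,\tr\Sigma'\right].
\end{aligned}
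\end{equation}
Neither kernel depends on $k$. In flat space they equal $2/s^2$ and $4/s^3$.

\paragraph{Double copy for the kernels:} Introduce the helicity-preserving components of $N$, namely $N_\pm=\frac12\tr N\pm\frac\im2(N_{12}-N_{21})$, and let a hat denote the trace-free part. Then
\begin{equation}
 \cK_1=\Omega\sum_\pm N_\pm\,,\qquad \cK_2=2\,\Omega\sum_\pm N_\pm^2+\Omega\,\tr\hat\Sigma\hat\Sigma'\,.
\end{equation}
For each helicity, the gravitational kernel contains the square of the electromagnetic one divided by the scalar factor $\Omega$. The additional term comes from the tail in the graviton polarisation~\cite{ACMN}.

\subsection{Self-force from amplitudes on sandwich waves}

The flat-space kernels do not contribute to \eqref{master}. For them, twice the real part is an integral over all real $s$, whose contour can be closed in the lower half-plane, while the only pole is at $s=2\im\varepsilon$. We may therefore subtract them. Since $\tr H=0$, Taylor expansion of $\ddot X=HX$ gives
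\begin{equation}\label{short}
 \Omega=\frac1s+O(s^3)\,,\qquad \tr N=\frac2s+O(s^3)\,,\qquad \hat\Sigma,\ \hat\Sigma',\ N_{12}-N_{21}=O(s)\,,
\end{equation}
so that $\cK_1-2/s^2=O(s^2)$ and $\cK_2-4/s^3=O(s)$. The regulator leaves no contact term at $s=0$: terms linear in $H$ vanish by rotational invariance, and higher terms carry positive powers of $s$ or $\varepsilon$.

To control large $s$, let $E(u)$ be the solution of $\ddot E=HE$ with $E=1$ in the past. For $u'=u_i-t$ we have $A=E(u)$ and $B=B(u,u_i)+tE(u)$. If $\det E(u)\neq0$, it follows that $\Omega$ and $N$ are $O(t^{-1})$, $\Sigma$ is bounded, and $\hat\Sigma'=O(t^{-2})$. Thus $\cK_1=O(s^{-2})$ and $\cK_2=O(s^{-3})$, and the integrals below converge. Across the focal planes, $\det E(u)=0$, they are to be read as distributions in $u$.

For photons, the remaining integral is $\int_0^\infty\ud k\,\e^{-\im ks/2}=-2\im/s$. The real subtraction drops out, leaving
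\begin{equation}\label{EMforce}
 \boxed{\;\frac{\ud p_+}{\ud u}=\frac{e^2}{2\pi^2}\int_0^\infty\frac{\ud s}{s}\,\Im\cK_1(u,u-s)\;}
\end{equation}
For gravitons we restrict to $k>\mu$. This cutoff respects gauge invariance and the isometries \eqref{heis}, because $k$ is conserved. In terms of the exponential integral $\mathrm E_1$,
\begin{equation}\label{GRmu}
 \frac{\ud p_+}{\ud u}=\frac{2Gm^2}{\pi}\,\Im\int_0^\infty\!\ud s\;\mathrm E_1\!\left(\frac{\im\mu s}{2}\right)\left(\cK_2-\frac4{s^3}\right).
\end{equation}
Using $\mathrm E_1(\im x)=-\log(\e^{\gamma_E}x)-\im\pi/2+O(x)$ and dropping terms which vanish with $\mu$, we obtain
\begin{equation}\label{GRforce}
 \boxed{\;\frac{\ud p_+}{\ud u}=-Gm^2\int_0^\infty\!\ud s\left[\Re\cK_2-\frac{4}{s^3}+\frac2\pi\,\log\!\left(\frac{\e^{\gamma_E}\mu s}{2}\right)\Im\cK_2\right]\;}
\end{equation}
We show in Appendix~\ref{app} that this is the MiSaTaQuWa force, with $p_+/m$ the rate at which the particle meets the wavefronts of the background, measured by its own clock. Together with \eqref{impulse}, these formulae give the impulse including radiation reaction.

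\medskip

Let us now locate the imaginary parts. Denote by $u_*$ the first focal plane. It exists for every $H\not\equiv0$~\cite{Penrose}: by the Raychaudhuri equation, $(\det E)^{1/2}$ starts out constant, is concave, and is strictly concave wherever the shear is non-zero. For $u'<u<u_*$ the matrix
\begin{equation}
 B(u,u')=E(u)\int_{u'}^u\!\ud u''\,(E^TE)^{-1}(u'')\;E^T(u')
\end{equation}
is invertible, so both kernels are real. Hence
\begin{equation}\label{before}
 u<u_*:\qquad \frac{\ud p_+}{\ud u}\bigg|_{\rm EM}=0\,,\qquad
 \frac{\ud p_+}{\ud u}\bigg|_{\rm GR}=-Gm^2\int_0^\infty\!\ud s\left(\cK_2-\frac4{s^3}\right).
\end{equation}
The first equation recovers the result of~\cite{Kunzle,Harte,AD} in its domain of validity. The second shows that the gravitational force is independent of the cutoff there. For $u>u_*$, the phases \eqref{maslov} make the kernels complex, and the gravitational force acquires a Coulomb logarithm.

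The electromagnetic force cannot remain zero. For $u>u_f$, write $\alpha_k(u)$ as $\alpha_k(\infty)$ minus the integral from $u$ to infinity. The latter is the Coulomb field of the outgoing charge. It has the same regulated norm as the incoming one, and its overlap with $\alpha_k(\infty)$ vanishes as $u\to\infty$ by the Riemann-Lebesgue lemma. Therefore
\begin{equation}\label{total}
 \delta p_+(\infty)=-\int_0^\infty\frac{\ud k}{4\pi}\,\|\alpha_k(\infty)\|^2\,.
\end{equation}
The flat regions contribute terms $2ek_\perp/(k_\perp^2+k^2)$ to the amplitude, so the norm grows only logarithmically at small $k$ and the integral is infrared finite.

Suppose that \eqref{total} vanishes. Rescaling $x\to x/\sqrt k$ removes $k$ from \eqref{schr}. For any Schwartz solution $\psi$ of the rescaled equation, the overlap with $\alpha_k(\infty)$ is proportional to the Fourier transform of $\partial_a\bar\psi(u,0)$ at frequency $k/2$. So $\partial_a\psi(u,0)$ has its spectrum on a half-line. The same is true of the flat-space solution $\psi_0$ which equals $\psi$ for $u<u_i$. A square-integrable function with spectrum on a half-line is the boundary value of an analytic function, and if it vanishes on an interval it vanishes everywhere. Thus $\partial_a\psi(u,0)=\partial_a\psi_0(u,0)$ for all $u$.

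By linearity the same equality holds for incoming plane waves $\e^{\im\ell\cdot x}$ when $u<u_*$. At first order in $\ell$ it reads $(\det E)^{-1/2}E^{-T}\ell=\ell$. This forces $E=1$ for all $u<u_*$, contradicting $\det E(u_*)=0$. We conclude that
\begin{equation}\label{strict}
 \delta p_+(\infty)<0\qquad\text{for a charge in every non-flat vacuum sandwich wave}\,,
\end{equation}
and that all of this momentum is lost at or after the first focal plane.

\subsection{Weak waves}

It is instructive to compare with flat-space perturbation theory. Take $H=\lambda H_0$ with $\lambda\to0$ and $\int H_0\,\ud u=0$, so that there is no velocity memory at first order. Define
\begin{equation}
 \sigma(u)=\int_{-\infty}^uH(u')\,\ud u'\,,\qquad \kappa=\frac12\int\ud u\,\tr\sigma^2=4\pi G\,\mathcal F\,,
\end{equation}
where $\mathcal F$ is the energy per unit area in the wave. The classical cross-section for conversion of gravitons into photons by a charge is~\cite{DLM,BHPV}
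\begin{equation}
 \frac{\ud\sigma_{g\to\gamma}}{\ud\Omega}=\frac{Ge^2}{4\pi}\,\cot^2\frac\theta2\left(\cos^4\frac\theta2+\sin^4\frac\theta2\right).
\end{equation}
Weighted by $1-\cos\theta$, it integrates to $2Ge^2/3$. One would therefore predict
\begin{equation}\label{born}
 \delta p_+^{\rm flat}=-\frac23\,Ge^2\mathcal F=-\frac{e^2\kappa}{6\pi}\,.
\end{equation}

We now take the same limit of \eqref{EMforce}. Let $A_0,\dots,D_0$ be the matrices for propagation from $u_i$ to $u_f$, and $L=u_f-u_i$. Then $A_0$, $D_0$ and $B_0/L$ all equal $1+O(\lambda)$. Integrating by parts, and using that the square of a symmetric trace-free $2\times2$ matrix is a multiple of the identity, we also have
\begin{equation}
 C_0=\int\ud u\,HE=-\int\ud u\,\sigma^2+O(\lambda^3)=-\kappa\,1+O(\lambda^3)\,.
\end{equation}
Unless $u'<u_i$ and $u>u_f$, one has $B=s\,(1+O(\lambda))$ and $\cK_1$ is real. In the remaining region we write $u=u_f+y\rho$ and $u'=u_i-(1-y)\rho$, with $0<y<1$, and set $z=\kappa y(1-y)\rho$. Then $s=\rho+L$ and
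\begin{equation}
\begin{aligned}
 B&=B_0+(1-y)\rho\,A_0+y\rho\,D_0+y(1-y)\rho^2\,C_0\\
 &=s\left[(1-z)\,1+O(\lambda)\,(1+|z|)\right],
\end{aligned}
\end{equation}
uniformly in $y$ for $\Re z\geq0$. By Rouch\'e's theorem, $\det B$ has two zeros in this half-plane, both within $O(\lambda)$ of $z=1$. Outside a cut joining them, $\cK_1$ is single-valued, and it is real on the real axis. The path of integration passes below the cut, so the imaginary part is $1/2\im$ times an anticlockwise integral around $|z-1|=\frac12$. On this circle the error terms are uniformly small. With $\ud u\,\ud u'=\rho\,\ud\rho\,\ud y$,
\begin{equation}
 \delta p_+(\infty)=\frac{e^2}{2\pi^2}\int_0^1\!\ud y\,\kappa y(1-y)\,\frac{1}{2\im}\oint\frac{2\,\ud z}{z^2(1-z)^2}+O(\lambda^3)\,.
\end{equation}
The contour integral, including the factor $1/2\im$, equals $-4\pi$. Hence
\begin{equation}\label{twice}
 \delta p_+(\infty)=-\frac{e^2\kappa}{3\pi}+O(\lambda^3)=2\,\delta p_+^{\rm flat}+O(\lambda^3)\,.
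\end{equation}
The leading term is twice the flat-space prediction, for every profile. The force acts at $u\sim1/\kappa\sim\lambda^{-2}$, so the weak-field and late-time limits do not commute.

The absence of an earlier force has a simple interpretation, which also checks our normalisation. If we allow $\tr H\neq0$, then $\cK_1-2/s^2\to-\frac13\tr H$ as $s\to0$, and the $k$ integral in \eqref{master} produces the local force $-e^2\tr H/12\pi$. This is the Hobbs term~\cite{Hobbs}. On scales large compared with $L$, a weak wave focuses like a sheet of null dust with $\int\tr H\,\ud u=-2\kappa$. The Hobbs impulse of such a sheet is $+e^2\kappa/6\pi$, which cancels the radiation pressure \eqref{born}.

There is a similar check in gravity. Place the wave at $u=0$ and put $t=-u'$. At order $\lambda^2$ and for $u\gg L$, the leading term of $\cK_2-4/s^3$ comes from $B\simeq s-\kappa ut$, and equals $12\kappa ut/s^4$. Then \eqref{before} gives
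\begin{equation}
 \frac{\ud p_+}{\ud u}\simeq-\frac{2Gm^2\kappa}{u}=-\frac{8\pi G^2m^2\mathcal F}{u}\,,\qquad L\ll u\ll1/\kappa\,.
\end{equation}
The small-angle gravitational Compton cross-section, $16G^2m^2/\theta^4$, transfers momentum $8\pi G^2m^2\mathcal F$ per unit interval of $\log\theta^2$. The two agree, with the Fresnel angle $\theta^2\propto1/u$ as the smallest angle resolved after a time $u$.

\section{Impulsive wave backgrounds}\label{sec:impulsive}

We next consider the limit of a thin sandwich, $H=\delta(u)\,\mathrm{diag}(-c,c)$ with $c>0$, for which $u_*=1/c$. The kernels differ from their flat values only when $u>0$ and $t=-u'>0$. There, $s=u+t$ and
\begin{equation}
 A=\mathrm{diag}(1-cu,1+cu)\,,\quad D=\mathrm{diag}(1-ct,1+ct)\,,\quad B=s\,\mathrm{diag}(1-z,1+z)\,,
\end{equation}
with $z=cut/s$. It follows that $\Sigma_{11}-\Sigma_{22}=-2ct^2/\det B$ and $\Sigma'_{11}-\Sigma'_{22}=-2cu^2/\det B$. Substituting in \eqref{K12},
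\begin{equation}\label{impK}
 \cK_1=\frac{2}{s^2(1-z^2)^{3/2}}=\frac{2f_1''(z)}{s^2}\,,\qquad
 \cK_2=\frac{4+2z^2}{s^3(1-z^2)^{5/2}}=\frac{f_2''(z)}{s^3}\,,
\end{equation}
where $f_1=1-\sqrt{1-z^2}$ and $f_2=2z^2/\sqrt{1-z^2}$. Changing variable to $x=t/s$ and integrating by parts twice gives
\begin{equation}\label{impint}
 \int_0^\infty\frac{\ud t}{s^3}\,f_j''(z)=\frac1{u^2}\int_0^1\!\ud x\,(1-x)\,f_j''(cux)=\frac{f_j(cu)}{c^2u^4}\,.
\end{equation}
This is continued past the focal plane by $u\to u-\im0$, so that $\sqrt{1-c^2u^2}\to\im\sqrt{c^2u^2-1}$.

For a charge, \eqref{EMforce} vanishes for $u<1/c$, and for $u>1/c$ it gives
\begin{equation}\label{impEM}
 \frac{\ud p_+}{\ud u}=-\frac{e^2}{\pi^2}\,\frac{\sqrt{c^2u^2-1}}{c^2u^4}\,,\qquad
 \delta p_+(u)=-\frac{e^2c}{3\pi^2}\left(1-\frac1{c^2u^2}\right)^{3/2}.
\end{equation}
The total impulse is linear in the amplitude of the wave, although the emission amplitude vanishes in flat space.

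Knowing the force at all times, we can also find the trajectory. On the axis $\dot v=m^2/2p_+^2=\frac12-\delta p_+/m$, to first order in $e^2$. Since $\int_1^Y\ud x\,(1-x^{-2})^{3/2}=Y-3\pi/4+o(1)$, the outgoing worldline is
\begin{equation}\label{shift}
 v=\left(\frac12+\frac{e^2c}{3\pi^2m}\right)u-\frac{e^2}{4\pi m}+o(1)\,,\qquad u\to\infty\,.
\end{equation}
Extrapolated back to the wavefront $u=0$, it misses the incoming worldline by the classical radius $e^2/4\pi m$. This displacement memory does not depend on $c$. A weaker wave delivers a smaller impulse, but does so correspondingly later.

In gravity, \eqref{before} and \eqref{impint} give, for $0<u<1/c$,
\begin{equation}\label{impGR}
 \frac{\ud p_+}{\ud u}=-\frac{2Gm^2}{u^2}\left(\frac1{\sqrt{1-c^2u^2}}-1\right),\qquad
 \delta p_+(u)=-2Gm^2\,\frac{1-\sqrt{1-c^2u^2}}{u}\,.
\end{equation}
The force starts at $-Gm^2c^2$ and has an integrable singularity at the focal plane, where $\delta p_+=-2Gm^2c$.

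To obtain the total we integrate \eqref{GRmu} over $u$. Set $u=ys$ and $a=cy(1-y)$, so that $z=as$, and rotate the contour to $z=-\im\zeta$. The result is absolutely convergent:
\begin{equation}
 \delta p_+(\infty)=\frac{2Gm^2}{\pi}\int_0^1\!\ud y\,a\int_0^\infty\frac{\ud\zeta}{\zeta^2}\;\mathrm E_1\!\left(\frac{\mu\zeta}{2a}\right)\left[f_2''(-\im\zeta)-4\right].
\end{equation}
As $\mu\to0$ we may replace $\mathrm E_1(x)$ by $-\log(\e^{\gamma_E}x)$. The integrals needed are then
\begin{equation}
\begin{aligned}
 \int_0^\infty\frac{\ud\zeta}{\zeta^{2+\eta}}\left[f_2''(-\im\zeta)-4\right]
 &=\frac{(2+\eta)(3+\eta)}{\sqrt\pi}\,\Gamma\!\left(-\frac{1+\eta}2\right)\Gamma\!\left(1+\frac\eta2\right)\\
 &=-12\left[1+\eta\left(\log2-\tfrac16\right)\right]+O(\eta^2)
\end{aligned}
\end{equation}
and $\int_0^1\ud y\,y(1-y)\log[y(1-y)]=-5/18$. They give
\begin{equation}\label{impGRtot}
 \delta p_+(\infty)=-\frac{4Gm^2c}{\pi}\left(\log\frac{4c}{\mu}-\gamma_E-\frac{11}6\right).
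\end{equation}
The logarithm can be compared with the literature. At distance $b$ from an Aichelburg-Sexl shock of energy $P_-$, the local tidal field is an impulsive wave with $c=4GP_-/b^2$. The fractional loss per logarithmic interval in \eqref{impGRtot} is then $\theta^2/2\pi$, where $\theta^2=32G^2mP_-/b^2$ is the squared centre-of-mass deflection. This is the coefficient found by Gruzinov and Veneziano~\cite{GrV}.

\section{Conclusion}

We have computed the first correction to the probe motion of~\cite{ACI} on an arbitrary vacuum sandwich wave, for both electromagnetic and gravitational self-interaction. Symmetry reduces this correction to one function of lightfront time, and the $3$-point amplitude determines that function through the kernels \eqref{K12}. For a charge, the local vanishing of the self-force is compatible with radiation because the momentum is removed only after the wave has focused. The factor of two in \eqref{twice} and the displacement \eqref{shift} both survive as the wave becomes weak, and neither is visible at any fixed order in the background. For a mass, the force is gauge invariant and finite up to the first focal plane.

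These results concern the leading order in $e^2$ or $Gm^2$, and a wave of infinite transverse extent. Those beyond $u_*$ use the unitary evolution \eqref{schr}, and in gravity they also depend logarithmically on $\mu$. We expect the width of a physical beam to set this cutoff, but we have not carried out that matching. It would be interesting to do so, and to find how wide a beam must be for \eqref{twice} to replace \eqref{born}. Another natural step is to compute the self-torque on a spinning body, for which the Green function in the appendix contains the required information.

\appendix
\section{Classical self-force in plane waves}\label{app}

Here we derive \eqref{EMforce} and \eqref{GRmu} from the classical equations of motion in Lorenz gauge. On a vacuum geodesic, the DeWitt-Brehme-Hobbs~\cite{DB,Hobbs} and MiSaTaQuWa~\cite{MST,QW} equations contain only tail terms. These are the Lorentz force and the linearised geodesic force of the field obtained by integrating the retarded Green function over the past worldline, with the endpoint $u'=u$ omitted~\cite{PPV}.

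\paragraph{Green functions:} Introduce the frame $\ell=\partial_u+\frac12H_{ab}x^ax^b\partial_v$, $e_a=\partial_a$, $n=\partial_v$, and the commuting generators of null rotations
\begin{equation}
 M_a\ell=e_a\,,\qquad M_ae_b=\delta_{ab}\,n\,,\qquad M_an=0\,.
\end{equation}
In this frame $\nabla=\ud-H_{ab}x^aM_b\,\ud u$. Acting on frame components, the Lorenz-gauge wave operators for $A_\mu$ and $h_{\mu\nu}$ both take the form
\begin{equation}\label{lich}
 2\partial_u\partial_v-\partial_\perp^2+H_{ab}\,(x^a\partial_v-M_a)(x^b\partial_v-M_b)\,.
\end{equation}
The terms up to first order in $M$ make up $\nabla^2$. The term $H_{ab}M_aM_b$ vanishes on vectors because $\tr H=0$, and on symmetric tensors it is the Riemann term of the linearised Einstein equation.

On a mode $\e^{-\im kv}$, \eqref{lich} is the scalar operator conjugated by $\exp(-\im M\cdot\partial_\perp/k)$. This exponential is a polynomial, since the $M_a$ are nilpotent. The retarded Green function for any spin therefore follows from \eqref{kernel}:
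\begin{equation}\label{green}
 G_{\rm ret}=\frac{\Theta(s)}{4\pi^2}\,\Re\int_0^\infty\!\ud k\;\e^{\xi\cdot M}\,\Omega\,\e^{\im k\chi-\im k(v-v')}\,,\qquad
 \xi_a:=-\frac\im k\,(\partial_a+\partial'_a)\,.
\end{equation}
This is a form of the spin raising used in~\cite{Mason,ACMN}. It extends the Green functions of~\cite{Harte} through conjugate points.

The four-velocity on \eqref{line} is $U=\ell+\frac12n$, and $U_\xi:=\e^{\xi\cdot M}U=U+\xi_ae_a+\frac12\xi^2n$. Let $w=\Omega\,\e^{\im k\chi-\im ks/2}$. For vectors $Y,Y'$, the tail fields on the worldline are
\begin{equation}\label{tails}
\begin{aligned}
 A_Y&=\frac{e}{4\pi^2}\,\Re\int\!\ud k\int^u\!\ud u'\,(Y\cdot U_\xi)\,w\,,\\
 h_{YY'}&=-\frac{4Gm}{\pi}\,\Re\int\!\ud k\int^u\!\ud u'\left[(Y\cdot U_\xi)(Y'\cdot U_\xi)-\tfrac12Y\cdot Y'\right]w\,,
\end{aligned}
\end{equation}
evaluated at $x=x'=0$. The flat-space tails vanish, so we subtract the flat value from each integrand. We then impose $k>\mu$, removing the cutoff at the end in electromagnetism. By \eqref{short}, the subtracted $w$ is $O(s^3)$, and its first $u$ and $u'$ derivatives and second transverse derivatives (traced) are $O(s^2)$. The $k$ integrals multiplying these coefficients in boundary terms are at most $O(1/s)$. Thus no boundary terms arise at $u'=u$ in what follows, and those at $u'=-\infty$ vanish because $\Omega\to0$.

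It is convenient to define the commuting operators
\begin{equation}
 \beta=\frac{2\im}k\,\partial_u\,,\qquad \beta'=-\frac{2\im}k\,\partial_{u'}\,,\qquad r=\frac1{k^2}\,\partial_a\partial'_a\,,
\end{equation}
where the derivatives in $u$ and $u'$ are taken along the worldline. At $x=x'=0$, equation \eqref{schr} allows us to replace $\partial_\perp^2$ by $k^2(1-\beta)$ and $\partial_\perp'^2$ by $k^2(1-\beta')$. This remains valid under one further derivative in the same variable, since the potential is quadratic, and under a second Laplacian, since $\tr H=0$. These cases cover every term in \eqref{tails}. As they use only \eqref{schr}, the replacements hold for distributions across conjugate points. We obtain
\begin{equation}\label{dict1}
 n\cdot U_\xi=1\,,\qquad U\cdot U_\xi=1+\tfrac12\xi^2=\Lambda:=\tfrac12(\beta+\beta')-r\,.
\end{equation}
The derivatives which define $\cK_1$ and $\cK_2$ are $\partial_a\partial'_a$ and $(\partial_a\partial'_a)^2-\frac12\partial_\perp^2\partial_\perp'^2$, so
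\begin{equation}\label{dict2}
 r\,w=-\frac\im k\,\cK_1\,\e^{-\im ks/2}\,,\qquad
 \left[r^2-\tfrac12(1-\beta)(1-\beta')\right]w=-\frac{1}{k^2}\,\cK_2\,\e^{-\im ks/2}\,.
\end{equation}

\paragraph{Electromagnetism:} The Lorentz force is $\dot p_+=e\,(\partial_vA_U-\dot A_n)$. By \eqref{tails}, its integrand is $e^2/4\pi^2$ times
\begin{equation}
 -\im k\left(\Lambda-\tfrac12\beta\right)w=\cK_1\,\e^{-\im ks/2}-\partial_{u'}w\,.
\end{equation}
The last term integrates to zero, and the $k$ integral gives \eqref{EMforce}.

\paragraph{Gravity:} The particle follows a geodesic of $g+h$, with proper time $\ud\tilde\tau=(1+\frac12h_{UU})\,\ud\tau$. Its canonical momentum along $v$ is $m\,\ud u/\ud\tilde\tau+m\,h_{nU}$, and this changes at the rate $\frac m2\partial_vh_{UU}$. The coordinate $u$ is gauge dependent, but the wavefronts of the background are not. They are the level sets of $u+\delta u$, where the eikonal equation gives $\delta u=\frac12\partial_v^{-1}h_{nn}$. The flat-space value of $\delta u$ on the worldline is constant, and we subtract it as above. We define
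\begin{equation}\label{doppler}
 p_+:=m\,\frac{\ud(u+\delta u)}{\ud\tilde\tau}\,.
\end{equation}
Consider a gauge transformation $h\to h+2\nabla\epsilon$ with no $k=0$ mode. The worldline moves by $-\epsilon^\mu$, while $\delta u$ shifts by $\epsilon_v=\epsilon^u$. So \eqref{doppler} is invariant. It is a Doppler shift, in the spirit of Detweiler's redshift~\cite{Detweiler}, and in lightfront gauge it reduces to the canonical momentum used in section~\ref{sec:KMOC}. Its rate of change is
\begin{equation}
 \dot p_+=\frac m2\,\partial_vh_{UU}-m\,\dot h_{nU}+m\,\delta\ddot u\,.
\end{equation}
By \eqref{tails} and \eqref{dict1}, the integrands of $h_{UU}$, $h_{nU}$ and $h_{nn}$ are $\Lambda^2-\frac12$, $\Lambda-\frac12$ and $1$ acting on $w$. Thus
\begin{equation}
 \dot p_+=-\frac{4Gm^2}{\pi}\,\Re\int_\mu^\infty\!\ud k\int^u\!\ud u'\left(-\frac{\im k}2\right)
 \left[\Lambda^2-\tfrac12-\beta\left(\Lambda-\tfrac12\right)+\tfrac14\beta^2\right]w\,.
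\end{equation}
Inserting the definition of $\Lambda$, one finds the polynomial identity
\begin{equation}
 \Lambda^2-\tfrac12-\beta\left(\Lambda-\tfrac12\right)+\tfrac14\beta^2
 =r^2-\tfrac12(1-\beta)(1-\beta')+\beta'\left(\Lambda-\tfrac12-\tfrac14\beta'\right).
\end{equation}
The last term is a total $u'$ derivative and drops out. Using \eqref{dict2} and restoring the subtraction, we are left with
\begin{equation}
 \dot p_+=\frac{2Gm^2}{\pi}\int_\mu^\infty\frac{\ud k}k\,\Im\int_0^\infty\!\ud s\;\e^{-\im ks/2}\left(\cK_2-\frac4{s^3}\right),
\end{equation}
which is the force \eqref{GRmu} obtained from the $3$-point amplitude.

\begin{thebibliography}{99}
\bibitem{KMOC} D.~A.~Kosower, B.~Maybee and D.~O'Connell, \emph{Amplitudes, observables, and classical scattering}, JHEP \textbf{02} (2019) 137 [arXiv:1811.10950].
\bibitem{ACI} T.~Adamo, A.~Cristofoli and A.~Ilderton, \emph{Classical physics from amplitudes on curved backgrounds}, JHEP \textbf{08} (2022) 281 [arXiv:2203.13785].
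\bibitem{ACMN} T.~Adamo, E.~Casali, L.~Mason and S.~Nekovar, \emph{Scattering on plane waves and the double copy}, Class. Quant. Grav. \textbf{35} (2018) 015004 [arXiv:1706.08925].
\bibitem{AI} T.~Adamo and A.~Ilderton, \emph{Classical and quantum double copy of back-reaction}, JHEP \textbf{09} (2020) 200 [arXiv:2005.05807].
\bibitem{ACIK} T.~Adamo, A.~Cristofoli, A.~Ilderton and S.~Klisch, \emph{All order gravitational waveforms from scattering amplitudes}, Phys. Rev. Lett. \textbf{131} (2023) 011601 [arXiv:2210.04696].
\bibitem{CK} A.~Cristofoli and S.~Klisch, \emph{Memory and supertranslations on plane wave spacetimes: an on-shell perspective}, arXiv:2501.14480.
\bibitem{BEHJP} L.~Bohnenblust, C.~J.~Eriksen, J.~Hoogeveen, G.~U.~Jakobsen and J.~Plefka, \emph{Black hole response theory and its exact shockwave limit}, arXiv:2604.22009.
\bibitem{Rosi} E.~Rosi, \emph{Gravitational radiation from shockwave scattering in the self-force EFT}, arXiv:2609.09378.
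\bibitem{IT1} A.~Ilderton and G.~Torgrimsson, \emph{Radiation reaction in strong field QED}, Phys. Lett. B \textbf{725} (2013) 481 [arXiv:1301.6499].
\bibitem{IT2} A.~Ilderton and G.~Torgrimsson, \emph{Radiation reaction from QED: lightfront perturbation theory in a plane wave background}, Phys. Rev. D \textbf{88} (2013) 025021 [arXiv:1304.6842].
\bibitem{Kunzle} H.~P.~K\"unzle, \emph{Maxwell fields satisfying Huygens's principle}, Proc. Cambridge Phil. Soc. \textbf{64} (1968) 779.
\bibitem{Harte} A.~I.~Harte, \emph{Tails of plane wave spacetimes: wave-wave scattering in general relativity}, Phys. Rev. D \textbf{88} (2013) 084059 [arXiv:1309.5020].
\bibitem{DB} B.~S.~DeWitt and R.~W.~Brehme, \emph{Radiation damping in a gravitational field}, Annals Phys. \textbf{9} (1960) 220.
\bibitem{Hobbs} J.~M.~Hobbs, \emph{A vierbein formalism of radiation damping}, Annals Phys. \textbf{47} (1968) 141.
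\bibitem{AD} G.~Audagnotto and A.~Di~Piazza, \emph{Exact solution of the DeWitt-Brehme-Hobbs equation in copropagating electromagnetic and gravitational waves}, arXiv:2509.07052.
\bibitem{Penrose} R.~Penrose, \emph{A remarkable property of plane waves in general relativity}, Rev. Mod. Phys. \textbf{37} (1965) 215.
\bibitem{HS} T.~J.~Hollowood and G.~M.~Shore, \emph{The causal structure of QED in curved spacetime: analyticity and the refractive index}, JHEP \textbf{12} (2008) 091 [arXiv:0806.1019].
\bibitem{HD} A.~I.~Harte and T.~D.~Drivas, \emph{Caustics and wave propagation in curved spacetimes}, Phys. Rev. D \textbf{85} (2012) 124039 [arXiv:1202.0540].
\bibitem{Zakharov} B.~G.~Zakharov, \emph{Fully quantum treatment of the Landau-Pomeranchuk-Migdal effect in QED and QCD}, JETP Lett. \textbf{63} (1996) 952 [hep-ph/9607440].
\bibitem{Gibbons} G.~W.~Gibbons, \emph{Quantized fields propagating in plane wave space-times}, Commun. Math. Phys. \textbf{45} (1975) 191.
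\bibitem{GV91} J.~Garriga and E.~Verdaguer, \emph{Scattering of quantum particles by gravitational plane waves}, Phys. Rev. D \textbf{43} (1991) 391.
\bibitem{DLM} W.~K.~De~Logi and A.~R.~Mickelson, \emph{Electrogravitational conversion cross sections in static electromagnetic fields}, Phys. Rev. D \textbf{16} (1977) 2915.
\bibitem{BHPV} N.~E.~J.~Bjerrum-Bohr, B.~R.~Holstein, L.~Plant\'e and P.~Vanhove, \emph{Graviton-photon scattering}, Phys. Rev. D \textbf{91} (2015) 064008 [arXiv:1410.4148].
\bibitem{GrV} A.~Gruzinov and G.~Veneziano, \emph{Gravitational radiation from massless particle collisions}, Class. Quant. Grav. \textbf{33} (2016) 125012 [arXiv:1409.4555].
\bibitem{MST} Y.~Mino, M.~Sasaki and T.~Tanaka, \emph{Gravitational radiation reaction to a particle motion}, Phys. Rev. D \textbf{55} (1997) 3457 [gr-qc/9606018].
\bibitem{QW} T.~C.~Quinn and R.~M.~Wald, \emph{An axiomatic approach to electromagnetic and gravitational radiation reaction of particles in curved space-time}, Phys. Rev. D \textbf{56} (1997) 3381 [gr-qc/9610053].
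\bibitem{PPV} E.~Poisson, A.~Pound and I.~Vega, \emph{The motion of point particles in curved spacetime}, Living Rev. Rel. \textbf{14} (2011) 7 [arXiv:1102.0529].
\bibitem{Mason} L.~J.~Mason, \emph{On Ward's integral formula for the wave equation in plane-wave spacetimes}, Twistor Newsletter \textbf{28} (1989) 17.
\bibitem{Detweiler} S.~Detweiler, \emph{A consequence of the gravitational self-force for circular orbits of the Schwarzschild geometry}, Phys. Rev. D \textbf{77} (2008) 124026 [arXiv:0804.3529].
\end{thebibliography}

\end{document}
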